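\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}

\newcommand{\ol}{\overline}
\newcommand{\mon}[1]{\mathcal{V}(#1)}
\newcommand{\rat}[1]{P_{\mathrm{rat}}(#1)}
\newcommand{\ser}[1]{P((#1))}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[The regular algebra by Gaussian elimination]{The regular algebra of a quiver\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16D70, 16S85, 16S88}
\keywords{von Neumann regular ring, Leavitt path algebra, rational series, universal localization, diagonal reduction}

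\begin{abstract}
Ara and Brustenga proved that the path algebra of a column-finite
quiver has a von Neumann regular universal localization whose monoid
of finitely generated projective modules is the monoid of the quiver.
We give a short, self-contained proof. Regularity and the computation
of the monoid both follow from a single Gaussian elimination.
\end{abstract}
\maketitle

\section*{Introduction}

Leavitt path algebras were introduced in \cite{AA}, \cite{AMP} as
algebraic counterparts of graph $C^*$-algebras \cite{Raeburn}. They
are von Neumann regular only when the quiver is acyclic \cite{AR}.
Ara and Brustenga \cite{AB} showed that, for a column-finite quiver,
regularity can be achieved by localization, with no change in the
monoid $\mathcal V$ of isomorphism classes of finitely generated
projective right modules.

More precisely, let $K$ be a field, and let $P(E)$, $L(E)$ and $M_E$
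be the path algebra, the Leavitt path algebra and the monoid of a
column-finite quiver $E$. The main result of \cite{AB} (Theorems 4.2
and 4.3 there) provides a von Neumann regular $K$-algebra $Q(E)$ with
$\mon{Q(E)}\cong M_E$. This algebra contains $L(E)$, is a universal
localization of $P(E)$, depends functorially on $E$, and is hereditary
when $E$ is finite. The purpose of this paper is to give a simpler
proof of all these statements.

The theorem is a basic positive case of the following question, which
goes back to Goodearl \cite{Goodearl}.

\medskip

{\bf Realization Problem.} Is every countable conical refinement
monoid of the form $\mon{R}$ with $R$ von Neumann regular?

\medskip

The proof in \cite{AB} extends the work of Ara, Goodearl and Pardo
\cite{AGP} on quivers with one vertex, and has three parts. First, the
algebra of rational series is identified with a universal localization
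by means of a stable inertia theorem and Cohn's theory of honest maps.
Second, regularity is obtained from a skew polynomial construction, a
proof of semiheredity, and a criterion of \cite{AGP} concerning
finitely presented modules. Third, the monoid is computed using
refinement and three further inductions. The generalization in
\cite{Aposet} reuses this proof of regularity and quotes the other two
parts. The realization of all finitely generated conical refinement
monoids in \cite{ABP} rests on \cite{AB} and \cite{Aposet}, and is
extended in turn in \cite{ABCPV}. We know of no earlier proof along
different lines.

Here the first part is replaced by an argument with a
finite-dimensional vector space, and the other two by one diagonal
reduction. For each vertex which is not a source, the column of arrows
ending there is invertible in $Q(E)$. Left multiplication by these
columns turns any matrix into a matrix of power series. Right
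multiplication by their inverses then lowers its order, until some
entry is a unit and can be used as a pivot. The process stops because
lowering the order does not create rows. Moreover, each change in the
shape of the matrix is an application of the defining relations of
$M_E$, so the reduction computes the monoid as well.

Several ingredients are borrowed. The left multiplications occur in
the proof of \cite[Theorem 3.1]{AB}. Producing a unit by cancelling a
shortest path is a device of \cite{AGP} and of \cite[2.10, 2.16,
3.2]{AB}. Our contribution is to perform this cancellation by
invertible matrices whose effect on $M_E$ is known, so that it becomes
a step in an elimination. The finite-dimensional spaces of Section 1
come from Sch\"utzenberger's theory of rational series (see
\cite{BR}); we form them in the abstract localization instead of in the
power series ring. Related embedding theorems for free group rings are
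in \cite{FV}, \cite{AD}. Heredity is a case of a theorem of Bergman and
Dicks \cite{BD}, and we include the known short argument for it (cf.\
\cite[Chapter 4]{Scho}). No result of \cite{AB} or \cite{AGP} is
assumed. The computation of $\mon{L(E)}$ in \cite{AMP} is used only in
the final corollary, to compare $Q(E)$ with $L(E)$.

The paper is organized as follows. Section 1 treats rational series.
Section 2 introduces the algebras of Leavitt type and the two
operations on matrices. Section 3 contains the elimination and its
consequences. These hold for all the coefficient algebras allowed in
\cite[Section 3]{AB}, and closure under right transductions is no
longer required. Section 4 assembles the main theorem, first for
finite and then for column-finite quivers.

\section{Rational series as a universal localization}

Throughout, $K$ is a field. In Sections 1--3, $E=(E^0,E^1,r,s)$ is a
finite quiver. A path $\gamma=e_1\dotsm e_n$ satisfies
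$r(e_i)=s(e_{i+1})$ and has length $|\gamma|=n$; the trivial path at a
vertex $v$ is $p_v$. A vertex $v$ is a {\em source} if
$r^{-1}(v)=\emptyset$. The path algebra $P(E)$ has the paths as a
$K$-basis, and $\ser{E}$ is the algebra of all formal sums
$\sum\lambda_\gamma\gamma$ with $\lambda_\gamma\in K$. Put
$A=\bigoplus_v Kp_v$, and let $\varepsilon\colon\ser{E}\to A$ be the
homomorphism which discards the nontrivial paths. By the geometric
series, a square matrix $M$ over $\ser{E}$ is invertible if and only if
$\varepsilon(M)$ is. The {\em order} $o(a)$ of a nonzero series or
matrix $a$ is the least length of a path occurring in it.

Sorting paths by their last arrow, we see that each series $a$ can be
written in exactly one way as $\lambda+\sum_{e\in E^1}a_ee$ with
$\lambda\in A$ and $a_e\in\ser{E}p_{s(e)}$. We write this as
\begin{equation}\label{eq:last}
a=\varepsilon(a)+\sum_{e\in E^1}(a\delta_e)e,
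\end{equation}
and call the maps $\delta_e$ the {\em (left) transductions}.

\begin{defi}
Let $R$ be a subalgebra of $\ser{E}$ containing $P(E)$. It is {\em
closed under inversion} if it contains the inverse of each of its
elements which is invertible in $\ser{E}$. The smallest such subalgebra
is the algebra $\rat{E}$ of {\em rational series}. We call $R$ {\em
admissible} if it is closed under inversion and under the
transductions.
\end{defi}

Let $\Sigma$ be the set of square matrices $M$ over $P(E)$ with
$\varepsilon(M)$ invertible, and let $S=\Sigma^{-1}P(E)$ be the algebra
obtained by universally adjoining their inverses. The inclusion of
$P(E)$ in $\ser{E}$ extends to a homomorphism
$\phi\colon S\to\ser{E}$; in particular we may regard $P(E)$ as a
subalgebra of $S$. Up to an invertible factor over $A$, the members of
$\Sigma$ are the matrices $1-D$ with $\varepsilon(D)=0$. Thus $S$ is
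generated by $P(E)$ and the entries of the matrices $(1-D)^{-1}$. For a
subspace $V$ of $S$ we put $VE^1=\sum_{e\in E^1}Ve$.

\begin{lem}\label{lem:finite}
Every $a\in S$ lies in a finite-dimensional subspace $V$ of $S$ such
that $VA\subseteq V\subseteq A+VE^1$.
\end{lem}

\begin{proof}
Taking the direct sum of the finitely many matrices involved in $a$, we
see that $a$ lies in the subalgebra generated by $P(E)$ and the entries
of a single matrix $u=(1-D)^{-1}$ with $\varepsilon(D)=0$. Let $m\ge1$
bound the lengths of the paths occurring in $D$, and let $W$ be the
span of the elements $\gamma$ and $u_{ij}\gamma$ with $|\gamma|\le m$.
Then $1\in W$, $WA\subseteq W$, and $a\in W^n$ for some $n\ge1$, where
$W^n$ is the span of the products of $n$ elements of $W$.

If $\gamma$ is nontrivial, then $\gamma$ and $u_{ij}\gamma$ lie in
$WE^1$. The identity $u=1+uD$ gives $u_{ij}p_v\in A+WE^1$. Hence
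$W\subseteq A+WE^1$, and so $W^k\subseteq W^{k-1}+W^kE^1$ for $k\ge2$.
By induction $W^k\subseteq A+W^kE^1$ for all $k\ge1$, and we take
$V=W^n$.
\end{proof}

The next result contains \cite[Theorem 1.20]{AB}.

\begin{theor}\label{thm:rat}
The map $\phi$ is an isomorphism from $\Sigma^{-1}P(E)$ onto $\rat{E}$,
and $\rat{E}$ is admissible.
\end{theor}

\begin{proof}
Let $a\in S$, and choose $V$ as in Lemma \ref{lem:finite}. Each
$y\in V$ has the form $y=\lambda+\sum_e y_ee$ with $\lambda\in A$ and
$y_e\in Vp_{s(e)}\subseteq V$. By the uniqueness in \eqref{eq:last},
$$
\lambda=\varepsilon(\phi(y)),\qquad \phi(y_e)=\phi(y)\delta_e .
$$
It follows that $\phi(S)$ is closed under the transductions, and that
$V_0=V\cap\ker\phi$ satisfies $V_0\subseteq V_0E^1$. So if the row
$b_0$ lists a basis of $V_0$, then $b_0=b_0C_0$ for a square matrix
$C_0$ of linear combinations of arrows. Since $1-C_0\in\Sigma$, we get
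$V_0=0$. As $a$ was arbitrary, $\phi$ is injective.

To see that $\phi(S)$ is closed under inversion it suffices, after
multiplying by a unit of $A$, to invert $1-a$ in $S$ when
$\varepsilon(\phi(a))=0$. Let the row $b$ list a basis of $V$. Then
$a=bc$ and $b=\ell+bC$, where $c$ is a column over $K$, $\ell$ is a row
over $A$, and $C$ is a square matrix of linear combinations of arrows.
With $M=1-C$ we have $a=\ell M^{-1}c$ and
$\ell c=\varepsilon(\phi(a))=0$. Thus $(c\ell)^2=0$, and so
$N=M-c\ell$ belongs to $\Sigma$. The identities
$$
N^{-1}-M^{-1}=M^{-1}c\ell N^{-1}=N^{-1}c\ell M^{-1}
$$
show that $1+\ell N^{-1}c$ is the inverse of $1-a$. Hence $\phi(S)$ is
admissible and contains $\rat{E}$.

Conversely, $J=\rat{E}\cap\ker\varepsilon$ is an ideal of $\rat{E}$
such that $1+J$ consists of units, so it lies in the Jacobson radical.
Therefore $1-D$ is invertible over $\rat{E}$ for every square matrix
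$D$ over $J$, and $\phi(S)\subseteq\rat{E}$.
\end{proof}

\section{The algebras of Leavitt type}

Let $R$ be a subalgebra of $\ser{E}$ containing $P(E)$. For a vertex
$v$ which is not a source, let $\mu_v$ be the column
$(e)_{e\in r^{-1}(v)}$, viewed as a map
$p_vR\to\bigoplus_{r(e)=v}p_{s(e)}R$. Let $\Sigma_1$ be the set of these
maps, and put $T=\Sigma_1^{-1}R$. Writing the inverse of $\mu_v$ as a
row $(\ol e)_{e\in r^{-1}(v)}$, we see that $T$ is obtained from $R$ by
adjoining elements $\ol e=p_{r(e)}\ol e\,p_{s(e)}$, for $e\in E^1$,
subject to
\begin{equation}\label{eq:CK}
e\ol e=p_{s(e)},\qquad e\ol f=0\quad(e\ne f),\qquad
\sum_{r(e)=v}\ol ee=p_v\quad(v\text{ not a source}).
\end{equation}
For $R=P(E)$ this is the {\em Leavitt path algebra} $L(E)$. We put
$\ol\gamma=\ol e_n\dotsm\ol e_1$ for $\gamma=e_1\dotsm e_n$, and
$\ol p_v=p_v$. The monoid $M_E$ is the abelian monoid with generators
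$E^0$ and relations $v=\sum_{r(e)=v}s(e)$, one for each $v$ which is
not a source.

The next proof uses the customary representation of the relations
\eqref{eq:CK} (cf.\ \cite[Chapter 1]{Raeburn}) and the grading by
length.

\begin{lem}\label{lem:embed}
The natural map $R\to T$ is injective. In particular, $p_v\ne0$ in $T$
for every $v\in E^0$.
\end{lem}

\begin{proof}
Take vector spaces $H_v$ of countably infinite dimension and, for $v$
not a source, an isomorphism $H_v\to\bigoplus_{r(e)=v}H_{s(e)}$. On
$\bigoplus_vH_v$, let the $p_v$ act as the projections, the $e$ as the
components of these isomorphisms, and the $\ol e$ as the components of
their inverses. This is a left $L(E)$-module, so $p_v\ne0$ in $L(E)$.

Let $L(E)((t))$ be the ring of Laurent series in a central variable
$t$. The assignments
$$
\sum\lambda_\gamma\gamma\longmapsto
\sum_{n\ge0}\Big(\sum_{|\gamma|=n}\lambda_\gamma\gamma\Big)t^n,
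\qquad \ol e\longmapsto \ol e\,t^{-1}
$$
respect \eqref{eq:CK}, and so define a homomorphism $T\to L(E)((t))$.
For a path $\beta$ of length $n$ we have
$(\sum_{|\gamma|=n}\lambda_\gamma\gamma)\ol\beta
=\lambda_\beta p_{s(\beta)}$ in $L(E)$. Hence a nonzero element of $R$
has nonzero image.
\end{proof}

\begin{nota}
We regard $R$ as a subalgebra of $T$. For a possibly empty list of
vertices $X=(v_1,\dots,v_n)$, put
$$
T^X=p_{v_1}T\oplus\dots\oplus p_{v_n}T,\qquad
[X]=v_1+\dots+v_n\in M_E .
$$
If $Y=(w_1,\dots,w_m)$, a homomorphism $a\colon T^X\to T^Y$ of right
modules is an $m\times n$ matrix with entries
$a_{ij}\in p_{w_i}Tp_{v_j}$. We say that $a$ is {\em over $R$} if its
entries lie in $R$. An element of $T$ can be viewed as such a matrix,
namely as an endomorphism of $T=\bigoplus_{v\in E^0}p_vT$.

For a source $v$ let $\mu_v$ be the identity of $p_vT$. Then
$\mu_X=\mu_{v_1}\oplus\dots\oplus\mu_{v_n}$ is an isomorphism
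\begin{equation}\label{eq:mu}
\mu_X\colon T^X\longrightarrow T^{X'},\qquad\text{with }[X']=[X],
\end{equation}
where $X'$ is obtained from $X$ by replacing each $v$ which is not a
source by the list $(s(e))_{e\in r^{-1}(v)}$.
\end{nota}

\begin{lem}\label{lem:moves}
Assume that $R$ is closed under the transductions, and let
$a\colon T^X\to T^Y$ be a homomorphism.
\begin{enumerate}[\rm(i)]
\item Some term of the sequence
$a,\ \mu_Ya,\ \mu_{Y'}\mu_Ya,\ \dots$ is over $R$.
\item If $a\ne0$ is over $R$ and $o(a)>0$, then
$a\mu_X^{-1}\colon T^{X'}\to T^Y$ is over $R$ and has order $o(a)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:last} and \eqref{eq:CK}, for $b\in R$ and $e\in E^1$ we
have
\begin{equation}\label{eq:commute}
b\ol e=\varepsilon(b)\ol e+b\delta_e\in K\ol e+R .
\end{equation}

(i) Put $T_k=\sum_{|\gamma|\le k}\ol\gamma R$, so that $T_0=R$. The
union of the $T_k$ contains $1$ and is stable under right
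multiplication by $R$ and, by \eqref{eq:commute}, by each $\ol e$. So
it equals $T$. For $k\ge1$, \eqref{eq:CK} gives
$eT_k\subseteq T_{k-1}$. If $v$ is a source, then $p_v\ol e=0$ for all
$e$, so $p_vT_k\subseteq R$. Thus, if the entries of $a$ lie in $T_k$
with $k\ge1$, those of $\mu_Ya$ lie in $T_{k-1}$.

(ii) Every path occurring in $a_{ij}$ ends with an arrow of
$r^{-1}(v_j)$. So $a_{ij}=0$ if $v_j$ is a source. Otherwise $a_{ij}$ is
replaced in $a\mu_X^{-1}$ by the row with entries
$a_{ij}\ol e=a_{ij}\delta_e$, for $e\in r^{-1}(v_j)$. Thus each path
loses its last arrow, and the order drops by one.
\end{proof}

\begin{cor}\label{cor:inclusions}
If $P(E)\subseteq R_1\subseteq R_2\subseteq\ser{E}$ are subalgebras
closed under the transductions, then the natural map
$\Sigma_1^{-1}R_1\to\Sigma_1^{-1}R_2$ is injective.
\end{cor}

\begin{proof}
View an element $a$ of the kernel as a matrix. By Lemma
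\ref{lem:moves}(i), $ga$ is over $R_1$ for some isomorphism $g$. The
entries of $ga$ lie in the kernel, so they vanish by Lemma
\ref{lem:embed} applied to $R_2$. Hence $a=0$.
\end{proof}

\section{Diagonal reduction and projective modules}

In this section $R$ is admissible and $T=\Sigma_1^{-1}R$.

\begin{defi}
Two homomorphisms $a\colon T^X\to T^Y$ and
$b\colon T^{X_1}\to T^{Y_1}$ are {\em equivalent} if $[X]=[X_1]$ and
$[Y]=[Y_1]$ in $M_E$, and $b=gah$ for some isomorphisms $g$ and $h$.
\end{defi}

This is an equivalence relation, compatible with direct sums. By
\eqref{eq:mu}, both $\mu_Ya$ and $a\mu_X^{-1}$ are equivalent to $a$.

\begin{prop}[Diagonal reduction]\label{prop:diag}
Every homomorphism $a\colon T^X\to T^Y$ is equivalent to one of the
form
\begin{equation}\label{eq:normal}
\begin{pmatrix}1&0\\0&0\end{pmatrix}\colon
T^Z\oplus T^{X_0}\longrightarrow T^Z\oplus T^{Y_0},
\end{equation}
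where $Z$, $X_0$ and $Y_0$ are possibly empty lists of vertices.
\end{prop}

\begin{proof}
By Lemma \ref{lem:moves}(i) it suffices to treat matrices over $R$, and
for these we use induction on the number of rows. If $a=0$, in
particular if there are no rows, take $Z$ empty. Otherwise apply Lemma
\ref{lem:moves}(ii) until the order is $0$. This leaves $Y$ unchanged.

Now some entry $\alpha\in p_wRp_v$ has $\varepsilon(\alpha)\ne0$. Then
$w=v$, and $\varepsilon(\alpha)$ is a nonzero multiple of $p_v$. As $R$
is closed under inversion, $\alpha+(1-p_v)$ is a unit of $R$, so
$\alpha$ has an inverse $\alpha^{-1}$ in $p_vRp_v$. Permute rows and
columns to bring $\alpha$ to the upper left corner, and eliminate:
$$
\begin{pmatrix}\alpha^{-1}&0\\-c\alpha^{-1}&1\end{pmatrix}
\begin{pmatrix}\alpha&b\\c&d\end{pmatrix}
\begin{pmatrix}p_v&-\alpha^{-1}b\\0&1\end{pmatrix}
=\begin{pmatrix}p_v&0\\0&d-c\alpha^{-1}b\end{pmatrix}.
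$$
The outer factors on the left are automorphisms, so this is an
equivalence. The matrix $d-c\alpha^{-1}b$ is over $R$ and has one row
fewer, and the induction hypothesis applies to it.
\end{proof}

\begin{theor}\label{thm:T}
The algebra $T$ is von Neumann regular, and $v\mapsto[p_vT]$ defines an
isomorphism $M_E\cong\mon{T}$.
\end{theor}

\begin{proof}
View $a\in T$ as a matrix, and let $b=gah$ be of the form
\eqref{eq:normal}. The matrix $b'$ of the same form in the opposite
direction satisfies $bb'b=b$. Hence $a(hb'g)a=a$, and $T$ is regular.

By \eqref{eq:mu}, $[X]\mapsto[T^X]$ is a well-defined homomorphism
$M_E\to\mon{T}$. A finitely generated projective module is the image of
an endomorphism of some $T^X$. By Proposition \ref{prop:diag} this
image is isomorphic to some $T^Z$, which proves surjectivity.

Finally, let $a\colon T^X\to T^Y$ be an isomorphism. Then its reduced
form \eqref{eq:normal} is an isomorphism, so $T^{X_0}=T^{Y_0}=0$. Since
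all the $p_v$ are nonzero, $X_0$ and $Y_0$ are empty. By the definition
of equivalence, $[X]=[Z]=[Y]$. This proves injectivity.
\end{proof}

\section{The regular algebra and its functoriality}

\begin{defi}[{\cite[Definition 4.1]{AB}}]
The {\em regular algebra} of a finite quiver $E$ is
$Q(E)=\Sigma_1^{-1}\rat{E}$.
\end{defi}

By Theorem \ref{thm:rat}, Lemma \ref{lem:embed} and Corollary
\ref{cor:inclusions}, all the maps in the following commutative diagram
are injective:
$$
\begin{CD}
P(E) @>>> \rat{E} @>>> \ser{E}\\
@VVV @VVV @VVV\\
L(E) @>>> Q(E) @>>> \Sigma_1^{-1}\ser{E}.
\end{CD}
$$

\begin{theor}\label{thm:main}
For every finite quiver $E$ we have
$$Q(E)=(\Sigma\cup\Sigma_1)^{-1}P(E)=\Sigma^{-1}L(E).$$
This algebra is von Neumann regular and left and right hereditary, and
$v\mapsto[p_vQ(E)]$ defines an isomorphism $M_E\cong\mon{Q(E)}$.
\end{theor}

\begin{proof}
Universal localizations can be performed in stages, in either order.
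So everything except heredity follows from Theorems \ref{thm:rat} and
\ref{thm:T}.

Write $P=P(E)$ and $Q=Q(E)$. The right $Q$-modules form the full
subcategory of those right $P$-modules $M$ for which
$\Hom_P(\sigma,M)$ is bijective for all
$\sigma\in\Sigma\cup\Sigma_1$: the adjoined generators act as the
components of the inverse bijections. By the five lemma this
subcategory is closed under extensions. Hence
$\Ext^1_Q(M,N)\cong\Ext^1_P(M,N)$, naturally in the $Q$-modules $M$ and
$N$. The path algebra of a finite quiver is left and right hereditary
(see e.g.\ \cite[Section 4.1]{Benson}), so $\Ext^1_Q(M,-)$ preserves
surjections. Embedding $N$ in an injective $Q$-module $I$, we find that
$\Ext^2_Q(M,N)\cong\Ext^1_Q(M,I/N)$ is a quotient of
$\Ext^1_Q(M,I)=0$. Thus $Q$ is right hereditary. The same argument
applies to left modules, with the matrices $\sigma$ acting on columns.
\end{proof}

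A quiver is {\em column-finite} if every set $r^{-1}(v)$ is finite. The
presentations of $L(E)$ and $M_E$ make sense for such quivers, with
$P(E)$ and $L(E)$ possibly non-unital. A graph homomorphism
$f\colon E\to F$ is {\em complete} if it is injective on vertices and
on arrows, and maps $r_E^{-1}(v)$ onto $r_F^{-1}(f(v))$ whenever $v$ is
not a source of $E$. The passage to this setting is formal, and we
carry it out as in \cite[Section 4]{AB}.

Let $f\colon E\to F$ be complete, with $E$ and $F$ finite, and put
$p=\sum_{v\in E^0}p_{f(v)}$. Then $f$ induces a unital homomorphism
$P(E)\to pQ(F)p$. It sends $\mu_v\in\Sigma_1$ to $\mu_{f(v)}$, whose
inverse has entries in $pQ(F)p$. If $\varepsilon(D)=0$, it sends $1-D$
to $p(1-f(D))$. This is invertible over $pQ(F)p$, because $1-f(D)$ is
invertible over $Q(F)$ and commutes with $p$. By Theorem
\ref{thm:main} there is a unique extension
$Q(f)\colon Q(E)\to pQ(F)p\subseteq Q(F)$, and uniqueness makes $Q$ a
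functor. Since $Q(f)(p_v)=p_{f(v)}$, the isomorphism
$M_E\cong\mon{Q(E)}$ is natural.

Now let $E$ be column-finite. A finite subquiver with vertex set $B$ is
contained in the finite subquiver with arrows $r^{-1}(B)$ and vertices
$B\cup s(r^{-1}(B))$, whose inclusion in $E$ is complete. So the finite
complete subquivers $F$ of $E$ form a directed family with union $E$,
and the inclusions between them are complete. Put
$$Q(E)=\varinjlim Q(F).$$
By Theorem \ref{thm:main}, the map $P(E)=\varinjlim P(F)\to Q(E)$ is
universal among the homomorphisms which, for every $F$, invert the
matrices $\Sigma\cup\Sigma_1$ of $F$ over the corner determined by the
identity of $P(F)$. In this sense $Q(E)$ is again a universal
localization of $P(E)$.

\begin{theor}\label{thm:colfin}
The assignment $E\mapsto Q(E)$ is a functor from column-finite quivers
and complete homomorphisms to (possibly non-unital) von Neumann regular
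$K$-algebras. The algebra $Q(E)$ contains $L(E)$, and
$v\mapsto[p_vQ(E)]$ defines a natural isomorphism
$M_E\cong\mon{Q(E)}$.
\end{theor}

\begin{proof}
A complete homomorphism carries finite complete subquivers to finite
complete subquivers, so functoriality passes to the limit. The
presentations give $L(E)=\varinjlim L(F)$ and $M_E=\varinjlim M_F$.
Direct limits preserve regularity and injectivity, and commute with
$\mathcal V$. The result therefore follows from the finite case.
\end{proof}

By \cite[Theorem 3.5]{AMP} (where the arrows are reversed),
$v\mapsto[p_vL(E)]$ defines an isomorphism $M_E\cong\mon{L(E)}$ for
every column-finite quiver $E$. Together with Theorem
\ref{thm:colfin}, this gives the comparison announced in the
Introduction.

\begin{cor}
For every column-finite quiver $E$, the map
$\mon{L(E)}\to\mon{Q(E)}$ induced by inclusion is an isomorphism.
\end{cor}

\end{document}
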